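\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm G}
\newcommand{\frg}{\mathfrak g}
\newcommand{\W}{\wedge}
\newcommand{\psim}{\widehat{\psi}}
\DeclareMathOperator{\Aut}{Aut}

\title[Automorphisms of symplectic half-flat 6-manifolds]{An elementary proof of the Podest\`a--Raffero theorem on symplectic half-flat 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Podest\`a and Raffero showed that the connected automorphism group of a compact strict symplectic half-flat 6-manifold $M$ is abelian of dimension at most $\min\{5,b_1(M)\}$, and they described its isotropy groups. We give a short proof of their full theorem. It rests on Stokes' theorem, the simultaneous diagonalization of unitary matrices and a frame of commuting vector fields, and it needs neither curvature nor the structure theory of compact group actions.
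\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected 6-manifold. An $\SU(3)$-structure on $M$ consists of a Riemannian metric $g$, an orthogonal almost complex structure $J$ and a $(3,0)$-form $\Psi=\psi+i\,\psim$, normalized by
\begin{equation}\label{norm}
\psi\W\psim=\tfrac23\,\omega^3,\qquad\text{where }\omega\coloneqq g(J\cdot,\cdot).
\end{equation}
The pair $(\omega,\psi)$ determines $g$, $J$ and $\psim$ \cite{Hit}. The structure is called \emph{symplectic half-flat} when $d\omega=0$ and $d\psi=0$. It is called \emph{strict} if, in addition, $d\psim$ is not identically zero, which amounts to the non-integrability of $J$ \cite{ChSa}.

These structures go back to de Bartolomeis \cite{DeB}, and they occur in Type IIA string theory \cite{FPPZ,LTY}. Examples on nilmanifolds and solvmanifolds can be found in \cite{CoTo,FMOU}, and the homogeneous case is treated in \cite{PoRaHom}.

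The symmetries of compact strict examples were described by Podest\`a and Raffero in \cite[Thm.~2.1]{PoRa}, which is Theorem \ref{Main} below. A parallel result holds for closed $\G_2$-structures, see \cite{PoRaG2} and \cite[Lemma 3.9]{HaNo}. The argument in \cite{PoRa}, the only proof of the theorem that we know, first shows that every infinitesimal automorphism $X$ yields a harmonic form $\iota_X\omega$. It then appeals to four further results: Killing fields on a compact manifold preserve harmonic forms; an effective torus action has trivial principal isotropy; a symplectic half-flat structure with flat metric is not strict; and Mostert's classification of cohomogeneity one actions \cite{Mos}.

The purpose of this note is to prove the theorem without any of these four results. Commutativity follows because the bracket of two symplectic vector fields is Hamiltonian. Next, a single count of trivial characters gives all the assertions on isotropy, including freeness. Once freeness is known, the bound $5$ and the diffeomorphism with $\T^6$ are both read off from a commuting frame.

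Two ideas are taken from \cite{PoRa}: deriving harmonicity from the identity in Lemma \ref{Lem}, and letting the isotropy group act on the tangent space through $\SU(3)$. That identity is in essence Hitchin's formula for $J$ in terms of $\psi$ \cite{Hit}, and we check it on one vector. The fact about brackets is classical (see e.g.\ \cite{McSa}), and the commuting frame argument is the one in the Liouville--Arnold theorem \cite[\S49]{Arn}. Our contribution is the shorter route through these ingredients.

\section{The automorphism group}

Denote by $\Aut(M,\omega,\psi)$ the group of diffeomorphisms of $M$ that preserve $\omega$ and $\psi$, and hence $g$, $J$ and $\psim$. It is closed in the isometry group of $g$, so it is a Lie group. When $M$ is compact, its identity component $\G$ has Lie algebra
\[
\frg=\{X\in\mathfrak X(M)\mid \mathcal L_X\omega=0,\ \mathcal L_X\psi=0\}.
\]
We write $\G_p$ for the isotropy group at $p\in M$ and $\frg_p=\{X\in\frg\mid X_p=0\}$ for its Lie algebra. Recall that an isometry of a connected manifold is determined by its value and its differential at one point (see e.g.\ \cite[Ch.~II]{Kob}). Thus $\G_p$ acts faithfully on $T_pM$.

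\begin{theorem}[Podest\`a--Raffero]\label{Main}
Suppose that $(\omega,\psi)$ is a strict symplectic half-flat structure on a compact connected 6-manifold $M$. Then $\mathscr F(X)\coloneqq\iota_X\omega$ is an injective linear map from $\frg$ into the space $\mathscr H^1(M)$ of harmonic 1-forms of $g$. Moreover:
\begin{enumerate}[1)]
\item $\dim\frg\le b_1(M)$;
\item $\frg$ is abelian and $\dim\frg\le5$;
\item $\dim\frg_p\le2$ at every point $p$, and equality implies $\G_p=\G$;
\item if $\dim\frg\ge4$, then $\G$ acts freely; if $\dim\frg=5$, then $M$ is diffeomorphic to $\T^6$.
\end{enumerate}
\end{theorem}

The proof needs one pointwise identity, which is \cite[Lemma 2.2]{PoRa}. The Hodge operator $*$ refers to $g$ and to the orientation given by $\omega^3$.

\begin{lemma}\label{Lem}
For any $\SU(3)$-structure and any tangent vector $X$, one has $\iota_X\psi\W\psi=-2*\iota_X\omega$.
\end{lemma}

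\begin{proof}
We may assume $|X|=1$. Extend $e_1=X$ to an orthonormal basis with $e_{2j}=Je_{2j-1}$. By \eqref{norm}, a rotation of the pair $e_5,e_6$ makes $\Psi=(e^1+ie^2)\W(e^3+ie^4)\W(e^5+ie^6)$. Then $\iota_X\omega=e^2$ and, with $e^{ij\cdots}=e^i\W e^j\W\cdots$,
\[
\iota_X\psi\W\psi=(e^{35}-e^{46})\W(e^{135}-e^{146}-e^{236}-e^{245})=2\,e^{13456}=-2*e^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Harmonicity and commutativity.}
The map $\mathscr F$ is injective because $\omega$ is non-degenerate. For $X\in\frg$, the forms $\alpha=\iota_X\omega$ and $\iota_X\psi$ are closed by Cartan's formula. By Lemma \ref{Lem}, $*\alpha$ is closed too, so $\alpha$ is harmonic. If $\alpha=df$, then $\int_M\alpha\W*\alpha=\int_M d(f*\alpha)=0$. Therefore
\begin{equation}\label{noHam}
X\in\frg\ \text{ and }\ \iota_X\omega\ \text{ exact}\quad\Longrightarrow\quad X=0.
\end{equation}
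So $\frg$ embeds in $H^1(M;\R)$, which is 1). For $X,Y\in\frg$, the form $\iota_{[X,Y]}\omega=\mathcal L_X\iota_Y\omega=d(\iota_X\iota_Y\omega)$ is exact, and \eqref{noHam} gives $[X,Y]=0$. Hence $\G$ is abelian and preserves every $X\in\frg$.

\smallskip
\emph{Isotropy.}
Suppose $\G_p\ne\{1\}$. This group acts on $T_pM\cong\C^3$ as an abelian subgroup of $\SU(3)$, so it is diagonal in some unitary basis, with characters satisfying $\chi_1\chi_2\chi_3=1$. Let $k$ be the number of trivial $\chi_j$. Then $k\le1$, since otherwise all three would be trivial. Now $\G_p$ embeds in a torus of dimension $2-k$, and its fixed space $\C^k$ contains $\{X_p\mid X\in\frg\}\cong\frg/\frg_p$. Thus
\[
\dim\frg_p\le 2-k,\qquad \dim\frg-\dim\frg_p\le 2k.
\]
In particular $\dim\frg_p\le2$. Equality forces $k=0$, hence $\frg_p=\frg$ and $\G_p=\G$. This is 3). The sum of the two inequalities is $\dim\frg\le2+k\le3$, so the action is free when $\dim\frg\ge4$.

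\smallskip
\emph{Commuting frames.}
Let $\dim\frg\ge5$. By freeness, linearly independent elements of $\frg$ are independent at every point. Six of them would form a commuting frame in which the invariant form $\psim$ has constant coefficients, giving $d\psim=0$. As the structure is strict, $\dim\frg=5$, and 2) is proved.

Finally, take a basis $X_1,\dots,X_5$ of $\frg$, and let $X_6$ be the unit vector field orthogonal to it that completes it to a positively oriented frame. This field is $\G$-invariant, so $X_1,\dots,X_6$ commute. Their flows define an action of $\R^6$ with open orbits and discrete stabilizers. Since $M$ is connected, there is one orbit, and $M\cong\R^6/\Lambda$ with $\Lambda$ discrete. Since $M$ is compact, $\Lambda$ has rank six, and $M\cong\T^6$.
\end{proof}

The bound in 2) is attained on $\T^6$, see \cite[Ex.~2.4]{PoRa}. As observed in \cite{PoRa}, it also implies the following result of \cite{PoRaHom}, because a transitive group has dimension at least six.

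\begin{corollary}
The automorphism group of a compact strict symplectic half-flat 6-manifold is never transitive.
\end{corollary}

We end with an observation that is not needed for the proof.

\begin{remark}
Assertions 1)--4) hold for every $\SU(3)$-structure on a compact connected 6-manifold with $d\omega=0$ and $d\Psi\not\equiv0$. Indeed, the argument for $\dim\frg\le5$ works with $\Psi$ in place of $\psim$, and the condition $d\psi=0$ entered 1)--4) only through \eqref{noHam}. To obtain \eqref{noHam} without it, let $X\in\frg$ satisfy $\iota_X\omega=df$, and let $p$ be a maximum point of $f$. Then $X_p=0$ and $A\coloneqq(\nabla X)_p\in\mathfrak{su}(3)$, where $\nabla$ is the Levi-Civita connection. The Hessian of $f$ at $p$ equals $g(JA\,\cdot,\cdot)$, which is both semidefinite and trace-free. So $A=0$, and the Killing field $X$ vanishes identically. This is a case of the known fact that compact symplectic manifolds with $c_1=0$ carry no non-trivial Hamiltonian circle action, see \cite{CKS} and the references there.
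\end{remark}

\end{document}
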